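\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\dot{W}^{1,p}}
\newcommand{\dW}{\delta_{1,p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\md}{md}

\title[A canonical complete distance on Sobolev spaces]{A canonical complete distance on Sobolev spaces between metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E36 (58D15, 46E35, 30L05)}
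\keywords{Sobolev map; metric space; complete distance; isometric embedding; metric derivative; strong convergence}

\begin{document}

\begin{abstract}
We construct an explicit distance between Sobolev maps from a metric measure space into a metric space, for every exponent \(p\in[1,\infty)\). It is complete whenever the target is complete. It is exactly the largest distance that is invariant under isometric embeddings of the target and is dominated by the Sobolev norm for Banach targets. For Riemannian targets and arbitrary domains it induces the usual strong topology. For Riemannian domains and arbitrary targets it induces Chiron's topology, which for \(p>1\) is that of convergence in \(L^p\) and in Korevaar--Schoen energy. This removes the smoothness assumptions from the completeness theorem of Convent and Van Schaftingen.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

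Sobolev maps with values in a metric space \((X,d)\) are the competitors in the Dirichlet and Plateau problems for singular targets \cite{KS,LW}. Two such maps \(u,v\) are usually compared by choosing a distance-preserving embedding \(\iota\) of \(X\) in a Banach space and computing
\begin{equation}\label{extrinsic}
 \norm{\iota\circ u-\iota\circ v}_{1,p},
 \qquad\text{where}\qquad
 \norm{w}_{1,p}=\norm{w}_{L^p}+\norm{\,\abs{Dw}\,}_{L^p}.
\end{equation}
The class of Sobolev maps does not depend on \(\iota\) \cite{Ambrosio,Reshetnyak,HKST}, but the topology does. Haj\l asz showed that even the density of Lipschitz maps can depend on the embedding \cite{Hajlasz} (see \cite{CE} for the correct functional setting).

Chiron \cite{Chiron} introduced distances that involve only the metric of \(X\), by comparing the moduli of the derivatives or the energies. They are not complete, even when \(X=\R\). Convent and Van Schaftingen \cite{CVS} solved this problem for maps between \emph{Riemannian manifolds}. They defined a weak derivative with values in the tangent bundle and integrated a distance on that bundle. They proved that the Sobolev space is then complete if the target is, and that its topology is both Chiron's and the one given by a Nash embedding. Derivatives of maps into metric spaces have been constructed since \cite{GPS,CE}, but they take values in a space that depends on the map or on an embedding. The recent limit constructions of \cite{IW,CS}, including the complete metric of \cite{CS}, describe convergence of the maps rather than of their derivatives. We know of no earlier complete distance that is independent of the embedding and describes strong convergence for general targets.

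\medbreak

This paper provides such a distance and shows that it is canonical. We first work with no assumption on either space. We then identify the topology when one of the two spaces is a Riemannian manifold.

In the first step, the missing subtraction is replaced by the following notion. A Sobolev map \(w\) into a Banach space is a \emph{difference} of \(u\) and \(v\) if, for all \(x,y\) outside a null set,
\begin{equation}\label{difference}
\begin{gathered}
 d(u(x),v(x))\le\norm{w(x)},\\
 \abs{d(u(x),u(y))-d(v(x),v(y))}\le\norm{w(x)-w(y)}.
\end{gathered}
\end{equation}
We set
\begin{equation}\label{distance}
 \dW(u,v)=\inf\bigl\{\norm{w}_{1,p} : w\text{ is a difference of \(u\) and \(v\)}\bigr\}.
\end{equation}
For every metric measure space and every complete target, this distance is \emph{complete} (theorem~\ref{thmComplete}). It is the \emph{largest} distance that is invariant under isometric embeddings and lies below all the distances \eqref{extrinsic} (theorem~\ref{thmMax}). No constant is lost in this characterization, which is similar in spirit to that of the Kobayashi distance.

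In the second step, the target is a Riemannian manifold and the domain remains arbitrary. Convergence for \(\dW\) is then the usual strong convergence defined by a Nash embedding (theorem~\ref{thmTarget}). In particular, \(\dW\) gives the topology of \cite{CVS} in the setting of that paper.

In the third step, the domain is a Riemannian manifold and the target is arbitrary. Convergence for \(\dW\) is then equivalent to convergence in \(L^p\) of the maps together with any one of the following (theorem~\ref{thmDomain}):
\begin{itemize}
\item convergence in \(L^p\) of the metric derivatives;
\item convergence in \(L^p\) of their spherical \(q\)-means, for some \(q\in[1,\infty)\);
\item if \(p>1\), convergence of the Korevaar--Schoen energies.
\end{itemize}
For Riemannian targets and \(q=2\), these equivalences are in \cite[\S4.2]{CVS}, where the proof uses the uniform convexity of the norm on \(T^*M\otimes TN\). Here the target has no convexity at all.

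The last section shows that these statements cannot be strengthened in three natural ways. No invariant distance is uniformly equivalent to the norm, even for real functions. The second step fails for general normed targets, for which \(\dW\) does not come from a distance on the tangent bundle. The third step fails when the domain lies in the Heisenberg group. We do not treat \(p=\infty\).

\numberwithin{equation}{section}

\section{Differences of Sobolev maps and the canonical distance}

\subsection{Sobolev maps on a metric measure space}
Throughout, \(p\in[1,\infty)\), \((X,d)\) is a metric space, and \((Z,d_Z)\) is a separable metric space with a nonzero locally finite Borel regular measure \(\mu\). For a map \(u\) from \(Z\) to a metric space we write
\[
 d_u(x,y)=d(u(x),u(y)).
\]
Curves in \(Z\) are nonconstant, rectifiable and parametrized by arc length on a compact interval. A property holds on \emph{almost every curve} if some nonnegative Borel function in \(L^p(Z)\) has infinite integral on every curve where it fails. Almost every curve spends zero time in a given null set.

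\begin{de}
A measurable, essentially separably valued map \(u\colon Z\to X\) belongs to \(\W(Z,X)\), and is called a \emph{Sobolev map}, if there is \(g\in L^p(Z)\) with the following property. On almost every curve \(\gamma\), the map \(u\circ\gamma\) is absolutely continuous and its metric speed satisfies \(\abs{(u\circ\gamma)'}\le g\circ\gamma\) almost everywhere. The smallest such \(g\) is denoted by \(\abs{Du}\). Maps that agree almost everywhere are identified.
\end{de}

This is the homogeneous Newtonian class \cite[chapters 6 and 7]{HKST}. For maps between Riemannian manifolds it is the class of \cite{CVS}, since both agree with Reshetnyak's class (\cite[\S2]{CVS}, \cite[\S7.1]{HKST}). We use repeatedly that the speed of an absolutely continuous curve vanishes almost everywhere on each of its level sets.

Let countably many Sobolev maps \(u_i\) and a null set \(E\) be given. By continuity along curves, almost every curve avoids the set of points that \((u_i)_i\) sends outside the closure of \((u_i)_i(Z\setminus E)\). On that set we may replace each \(u_i\) by \(u_i(x_0)\), for a fixed \(x_0\notin E\). Hence we may and do choose separably valued representatives for which countably many relations of the form \eqref{difference} hold \emph{everywhere}.

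We fix a positive function \(\varphi\) with \(\norm{\varphi}_{1,p}<\infty\). For instance, take \(\varphi=\sum_jc_j(1-d_Z(\cdot,x_j)/r_j)^+\), where the balls \(B_{r_j}(x_j)\) have finite measure and cover \(Z\), and the \(c_j>0\) are small. Convergence in measure refers to the finite measure \(\nu=\varphi^p\mu\).

\subsection{Completeness}
We define \(\dW\) on \(\W(Z,X)\) by \eqref{difference} and \eqref{distance}. Like the distances of \cite[\S4.3]{CVS}, it may take the value \(+\infty\). By \eqref{bounds} below, this happens exactly when \(d(u,v)\notin L^p(Z)\).

\begin{thm}[Completeness]\label{thmComplete}
The function \(\dW\) is a distance on \(\W(Z,X)\), and it is preserved by isometric embeddings of \(X\). For every isometric embedding \(\iota\) of \(X\) in a Banach space,
\begin{equation}\label{bounds}
 \norm{d(u,v)}_{L^p}+\norm{\,\abs{Du}-\abs{Dv}\,}_{L^p}\le\dW(u,v)\le\norm{\iota\circ u-\iota\circ v}_{1,p}.
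\end{equation}
If \(X\) is complete, then \((\W(Z,X),\dW)\) is complete.
\end{thm}

\begin{proof}
Symmetry and invariance are clear. If \(w\) is a difference of \(u\) and \(v\), then on almost every curve
\begin{equation}\label{speeds}
 \bigl\lvert\,\abs{(u\circ\gamma)'}-\abs{(v\circ\gamma)'}\,\bigr\rvert\le\abs{Dw}\circ\gamma .
\end{equation}
This gives the lower bound in \eqref{bounds}. The upper bound holds because \(\iota\circ u-\iota\circ v\) is a difference. If \(w_0\) is a difference of \(u_0,u_1\) and \(w_1\) is a difference of \(u_1,u_2\), then \((w_0,w_1)\), with values in the \(\ell^1\)-sum, is a difference of \(u_0,u_2\). The triangle inequality follows.

Let \(X\) be complete and let \((u_\ell)\) be a Cauchy sequence. After taking a subsequence, there are differences \(w_\ell\colon Z\to W_\ell\) of \(u_\ell\) and \(u_{\ell+1}\) with \(\sum_\ell\norm{w_\ell}_{1,p}<\infty\). The set \(E=\{\sum_\ell\norm{w_\ell}=\infty\}\) is null, and \(g=\sum_\ell\abs{Dw_\ell}\in L^p(Z)\). Almost every curve \(\gamma\) has a point outside \(E\) and satisfies
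\[
 \sum_\ell\norm{w_\ell(\gamma(t))-w_\ell(\gamma(s))}\le\int_s^tg\circ\gamma<\infty\qquad(s\le t),
\]
so it avoids \(E\). Outside \(E\) we can define \(u=\lim_\ell u_\ell\) and \(\bar w_k=(w_\ell)_{\ell\ge k}\), the latter with values in the \(\ell^1\)-sum of the spaces \(W_\ell\). We extend these maps by constants on \(E\). Then \(\bar w_k\) is a Sobolev map with \(\abs{D\bar w_k}\le\sum_{\ell\ge k}\abs{Dw_\ell}\). Summing \eqref{difference} gives, outside \(E\),
\[
 d(u_k,u)\le\norm{\bar w_k}\qquad\text{and}\qquad\abs{d_{u_k}-d_u}\le d_{\bar w_k}.
\]
Hence \(u\in\W(Z,X)\) and \(\dW(u_k,u)\le\sum_{\ell\ge k}\norm{w_\ell}_{1,p}\to0\).
\end{proof}

If \(w\) is a difference, then \(\norm{w}\) is a real Sobolev function above \(d(u,v)\). Thus any inequality \(\norm{h}_{L^r}\le C\norm{h}_{1,p}\) for real functions implies \(\norm{d(u,v)}_{L^r}\le C\dW(u,v)\). The Sobolev embeddings, shown to be continuous in \cite[\S4.2]{CVS}, are therefore Lipschitz for \(\dW\).

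\subsection{Maximality}

\begin{de}
An \emph{invariant distance} assigns to each metric space \(X\) a pseudo-distance \(\delta\) on \(\W(Z,X)\), with values in \([0,\infty]\), so that \(\delta(\iota\circ u,\iota\circ v)=\delta(u,v)\) for every isometric embedding \(\iota\). It is \emph{dominated} if \(\delta(u,v)\le\norm{u-v}_{1,p}\) whenever the target is a Banach space.
\end{de}

\begin{thm}[Maximality]\label{thmMax}
The distance \(\dW\) is the largest dominated invariant distance.
\end{thm}

\begin{proof}
By theorem~\ref{thmComplete}, \(\dW\) is invariant and dominated. Let \(\delta\) be another dominated invariant distance. To a pair of maps \((a,b)\) we associate the three functions \(d_a\), \(d_b\) and \((x,y)\mapsto d(a(x),b(y))\). Two pairs are \emph{congruent} if these functions coincide. In that case an isometry between the unions of the ranges carries one pair to the other, so \(\delta\) takes the same value on both. A pair is \emph{below} another if each of its three functions is at most the corresponding one. For a pair of maps into a finite \(\ell^\infty\)-sum, deleting a coordinate that is below another coordinate produces a congruent pair.

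Let \(w\colon Z\to W\) be a difference of \(u\) and \(v\). By invariance we may assume that \(X\) is a Banach space. Fix \(k\ge1\) and give \(V=X^k\) the norm \(\frac1k\sum_i\norm{x_i}\). For \(0\le j\le k\) let
\[
 u_j=(v,\dots,v,u,\dots,u)\colon Z\to V,
\]
with \(j\) copies of \(v\). The pair \((u_0,u_k)\) is congruent to \((u,v)\). Since \(d_{u_j}=(1-\frac jk)d_u+\frac jkd_v\), the map \(\omega=w/k\) is a difference of \(u_j\) and \(u_{j+1}\).

For \(-1\le j\le k+1\), we define a map \(a_j=(a_j^i)_{0\le i\le k}\) into the \(\ell^\infty\)-sum of \(k+1\) copies of \(V\oplus_1W\) by
\[
 a_j^i=\begin{cases}
 (u_{j-1},0)&\text{if }i<j,\\
 (u_j,\omega)&\text{if }i=j,\\
 (u_{j+1},0)&\text{if }i>j.
 \end{cases}
\]
The pair \((a_{-1},a_{k+1})\) is congruent to \((u_0,u_k)\). For \(-1\le j\le k\), the coordinates of the pair \((a_j,a_{j+1})\) are
\begin{align*}
 &\bigl((u_{j-1},0),(u_j,0)\bigr)&&\text{for }i<j,&
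 &\bigl((u_j,\omega),(u_j,0)\bigr)&&\text{for }i=j,\\
 &\bigl((u_{j+1},0),(u_{j+2},0)\bigr)&&\text{for }i>j+1,&
 &\bigl((u_{j+1},0),(u_{j+1},\omega)\bigr)&&\text{for }i=j+1.
\end{align*}
Each coordinate \(i<j\) is below the coordinate \(j\), because
\[
 d_{u_{j-1}}\le d_{u_j}+d_\omega\qquad\text{and}\qquad
 \norm{u_{j-1}(x)-u_j(y)}\le d_{u_j}(x,y)+\norm{\omega(x)}.
\]
In the same way, each coordinate \(i>j+1\) is below the coordinate \(j+1\). So \((a_j,a_{j+1})\) is congruent to the pair that keeps only the coordinates in \(\{j,j+1\}\cap\{0,\dots,k\}\). Subtracting the two maps of that pair leaves \((0,\pm\omega)\) in each coordinate. By domination, \(\delta(a_j,a_{j+1})\le\norm{\omega}_{1,p}\). Therefore
\begin{equation}\label{chain}
 \delta(u,v)=\delta(a_{-1},a_{k+1})\le(k+2)\norm{w/k}_{1,p}.
\end{equation}
We let \(k\to\infty\) and take the infimum over \(w\).
\end{proof}

\subsection{A criterion for convergence}
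To prove convergence, it is enough to compare \(d_{u_\ell}\) and \(d_u\) on large sets.

\begin{propo}[Criterion for convergence]\label{propCriterion}
Let \(u_\ell,u\in\W(Z,X)\) satisfy \(d(u_\ell,u)\to0\) and \(\abs{Du_\ell}\to\abs{Du}\) in \(L^p(Z)\). Assume that for every \(\eps>0\) there are measurable sets \(A_\ell\) and Sobolev maps \(w_\ell\), with values in metric spaces, such that
\[
 \limsup_\ell\nu(Z\setminus A_\ell)\le\eps,\qquad
 \limsup_\ell\norm{\,\abs{Dw_\ell}\,}_{L^p}\le\eps,\qquad
 \abs{d_{u_\ell}-d_u}\le d_{w_\ell}\ \text{on }A_\ell\times A_\ell .
\]
Then \(\dW(u_\ell,u)\to0\).
\end{propo}

The proof rests on the following construction of differences.

\begin{lemme}[Localization]\label{lemLoc}
Let \(u,v\in\W(Z,X)\), let \(h\ge d(u,v)\) be a real Sobolev function, and let \(w\) be a Sobolev map. If \(A\) is measurable and \(\abs{d_u-d_v}\le d_w\) on \(A\times A\), then
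\[
 \dW(u,v)\le\norm{h}_{1,p}+2\norm{\,\abs{Dw}\,}_{L^p}+\norm{(\abs{Du}+\abs{Dv})\one_{Z\setminus A}}_{L^p}.
\]
\end{lemme}

\begin{proof}
Let \(\rho_0=d_u+d_v+d_w\). Collapsing \(A\) to a point gives the pseudo-distance
\[
 \rho_1(x,y)=\min\{\rho_0(x,y),\ \rho_0(x,A)+\rho_0(y,A)\}.
\]
For \(x,y\in Z\) and \(x',y'\in A\),
\begin{align*}
 \abs{d_u-d_v}(x,y)&\le d_w(x',y')+(d_u+d_v)(x,x')+(d_u+d_v)(y,y')\\
 &\le d_w(x,y)+\rho_0(x,x')+\rho_0(y,y').
\end{align*}
Hence \(\abs{d_u-d_v}\le d_w+\rho_1\) on \(Z\times Z\). We also have \(\abs{d_u-d_v}(x,y)\le h(x)+h(y)\). On \(Z\sqcup\{*\}\), set
\[
 \rho(x,y)=\min\{(d_w+\rho_1+d_h)(x,y),\ h(x)+h(y)\},\qquad\rho(x,*)=h(x).
\]
This is a pseudo-distance, because \(h\) is nonnegative and \(1\)-Lipschitz for \(d_w+\rho_1+d_h\). The Kuratowski embedding based at \(*\) gives a map \(\tilde w\) into a Banach space with \(d_{\tilde w}=\rho\) and \(\norm{\tilde w}=h\). It is a Lipschitz function of \((u,v,w,h)\), so it is a Sobolev map, and it is a difference of \(u\) and \(v\). Since \(\rho_1\le\rho_0\) and \(\rho_1=0\) on \(A\times A\),
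\[
 \abs{D\tilde w}\le\abs{Dw}+\abs{Dh}+(\abs{Du}+\abs{Dv}+\abs{Dw})\one_{Z\setminus A}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of proposition~\ref{propCriterion}]
We apply lemma~\ref{lemLoc} with \(h_\ell=\max\{d(u_\ell,u),\eps\varphi\}\). We have
\[
 \abs{Dh_\ell}\le\eps\abs{D\varphi}+(\abs{Du}+\abs{Du_\ell})\one_{\{d(u_\ell,u)>\eps\varphi\}},
\]
and the \(\nu\)-measure of the last set tends to \(0\). Hence
\[
 \limsup_\ell\dW(u_\ell,u)\le\eps\norm{\varphi}_{1,p}+2\eps+2\sup_{\nu(S)\le2\eps}\norm{\,\abs{Du}\one_S}_{L^p}.
\]
The right-hand side tends to \(0\) with \(\eps\), since \(\abs{Du}^p\mu\) is finite and absolutely continuous with respect to \(\nu\).
\end{proof}

\begin{rem}[Homogeneous version]
A counterpart of the finite distance \(\dot\delta_{1,p}\) of \cite[\S4.2]{CVS} is obtained by replacing \(\norm{w}_{L^p}\) with \(\int\min\{\norm{w},1\}\,d\nu\). This functional is monotone and countably subadditive, and it describes convergence in measure. Nothing else about \(\norm{w}_{L^p}\) is used in theorems~\ref{thmComplete}, \ref{thmTarget} and~\ref{thmDomain}. They therefore hold for that distance, with \(d(u_\ell,u)\to0\) in measure instead of in \(L^p\). Taking \(k=1\) in \eqref{chain} gives its maximality up to a factor \(3\).
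\end{rem}

\section{Sequences of maps into a Riemannian manifold}

From now on, manifolds are smooth, connected and without boundary, but not necessarily complete. Let \(N\) be a Riemannian manifold with geodesic distance \(d\), and let \(\iota\colon N\to\R^n\) be an isometric embedding in the Riemannian sense. Then \(\iota\) is \(1\)-Lipschitz, and for every \(a\in N\),
\begin{equation}\label{infinitesimal}
 \abs{\iota(b)-\iota(c)}/d(b,c)\to1\qquad\text{as \(b,c\to a\) with \(b\ne c\)}.
\end{equation}
In particular \(\iota\) preserves the speed of curves.

\begin{thm}[Riemannian targets]\label{thmTarget}
Let \(u_\ell,u\in\W(Z,N)\). Then \(\dW(u_\ell,u)\to0\) if and only if \(d(u_\ell,u)\to0\) and \(\abs{D(\iota\circ u_\ell-\iota\circ u)}\to0\) in \(L^p(Z)\).
\end{thm}

We write \(U_\ell=\iota\circ u_\ell\) and \(U=\iota\circ u\).

\begin{proof}[Proof of the sufficiency]
We have \(\abs{Du_\ell}=\abs{DU_\ell}\to\abs{DU}=\abs{Du}\) in \(L^p\). Let \(\eps\in(0,1)\), and choose a compact set \(K\subseteq N\) with \(\nu(\{u\notin K\})\le\eps\). By \eqref{infinitesimal}, there is \(r>0\) such that \(d(b,c)-\abs{\iota(b)-\iota(c)}\le\eps\,d(b,c)\) whenever \(b,c\in B_{2r}(a)\) for some \(a\in K\). Let \(A_\ell=\{u\in K\}\cap\{d(u_\ell,u)\le\eps r\}\) and \(x,y\in A_\ell\). If \(d_u(x,y)\le r\), then at \((x,y)\)
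\[
 \abs{d_{u_\ell}-d_u}\le d_{U_\ell-U}+\eps(d_{u_\ell}+d_u).
\]
Otherwise \(\abs{d_{u_\ell}-d_u}\le2\eps r\le2\eps\,d_u\) at \((x,y)\). We conclude by proposition~\ref{propCriterion}, applied to \(w_\ell=(U_\ell-U,u_\ell,u)\) in a product with the distance for which \(d_{w_\ell}=d_{U_\ell-U}+2\eps(d_{u_\ell}+d_u)\).
\end{proof}

For the converse, convergence along each fixed curve is easy. The difficulty is that the curves on which \(\abs{D(U_\ell-U)}\) is attained depend on \(\ell\). We compare two curves through the same point.

\begin{proof}[Proof of the necessity]
It suffices to treat a subsequence. We may thus assume that there are differences \(w_\ell\) of \(u_\ell\) and \(u\) with \(\sum_\ell\norm{w_\ell}_{1,p}<\infty\). Let \(G=\abs{Du}+\sum_\ell\abs{Dw_\ell}\in L^p(Z)\). Since \(\abs{D(U_\ell-U)}\le2G\), we only need to show that \(\abs{D(U_\ell-U)}\to0\) in measure.

On almost every curve \(\gamma\), \(w_\ell\circ\gamma\to0\) uniformly, so \(U_\ell\circ\gamma\to U\circ\gamma\) uniformly. By \eqref{speeds} the speeds converge in \(L^1\), and so the derivatives converge weakly in \(L^1\). Let \(\tau\) be a measurable unit vector field with \(\tau\cdot(U\circ\gamma)'=\abs{(U\circ\gamma)'}\). The nonnegative functions \(\abs{(U_\ell\circ\gamma)'}-\tau\cdot(U_\ell\circ\gamma)'\) then tend to \(0\) in \(L^1\). As in \cite{Visintin}, the identity \(\abs{\xi-\abs{\xi}\tau}^2=2\abs{\xi}(\abs{\xi}-\tau\cdot\xi)\) gives
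\begin{equation}\label{oncurves}
 (U_\ell\circ\gamma)'\to(U\circ\gamma)'\quad\text{in }L^1 .
\end{equation}

Fix \(\eps,\lambda>0\) and a finite \(\eps\)-net \(\Xi\) of the closed ball of radius \(\lambda\) in \(\R^n\). For \(\xi\in\Xi\), let \(B_\ell^\xi\) be the set of points \(x\) with \(\abs{Dw_\ell}(x)<\eps\) such that, for every small enough rational \(r>0\), some \(y\in Z\) satisfies
\begin{equation}\label{witness}
 \abs{U(y)-U(x)-r\xi}<2\eps r,\quad
 \abs{U_\ell(y)-U_\ell(x)-r\xi}>8\eps r,\quad
 d_{w_\ell}(x,y)<\eps r.
\end{equation}
For fixed \(r\), the existence of \(y\) is an open condition on \((U,U_\ell,w_\ell)(x)\), so \(B_\ell^\xi\) is measurable. Let \(T_\gamma^\xi=\{t:\abs{(U\circ\gamma)'(t)-\xi}\le\eps\}\). We claim that on almost every curve \(\gamma\), for almost every \(t\in T_\gamma^\xi\):
\begin{enumerate}[(a)]
\item if \(\abs{Dw_\ell}(\gamma(t))<\eps\) and \(\abs{(U_\ell\circ\gamma)'(t)-\xi}>8\eps\), then \(\gamma(t)\in B_\ell^\xi\);
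\item if \(\gamma(t)\in B_\ell^\xi\), then \(\abs{(U_\ell\circ\gamma)'(t)-\xi}\ge3\eps\).
\end{enumerate}
For (a), take \(y=\gamma(t+r)\). For (b), let \(x=\gamma(t)\), let \(z=\gamma(t+r)\), and let \(y\) satisfy \eqref{witness}. Then \(\abs{U(y)-U(z)}\le3\eps r+o(r)\). Since \(\iota\) is an embedding, \(u(y)\) and \(u(z)\) tend to \(u(x)\) as \(r\to0\). By \eqref{infinitesimal},
\[
 \abs{U_\ell(y)-U_\ell(z)}\le d_u(y,z)+d_{w_\ell}(y,z)\le5\eps r+o(r).
\]
Hence \(\abs{U_\ell(z)-U_\ell(x)-r\xi}\ge3\eps r-o(r)\), which proves (b).

By (b) and \eqref{oncurves}, the measure of \(T_\gamma^\xi\cap\gamma^{-1}(B_\ell^\xi)\) tends to \(0\) on almost every curve. Given any subsequence, we extract a further one along which \(\one_{B_\ell^\xi}\rightharpoonup\beta^\xi\) in \(L^2(\nu)\) for each \(\xi\in\Xi\). By Mazur's lemma, convex combinations of the tails converge to \(\beta^\xi\) almost everywhere, hence at almost every time on almost every curve. By dominated convergence,
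\begin{equation}\label{beta}
 \beta^\xi\circ\gamma=0\quad\text{almost everywhere on }T_\gamma^\xi .
\end{equation}
Set
\[
 S_\ell=\{G>\lambda\}\cup\{\abs{Dw_\ell}\ge\eps\}\cup\bigcup_{\xi\in\Xi}\bigl(B_\ell^\xi\cap\{\beta^\xi=0\}\bigr).
\]
By weak convergence, \(\limsup_\ell\nu(S_\ell)\le\nu(\{G>\lambda\})\). On almost every curve, almost every \(t\) with \(\gamma(t)\notin S_\ell\) lies in some \(T_\gamma^\xi\). By \eqref{beta} we then have \(\gamma(t)\notin B_\ell^\xi\), and (a) gives \(\abs{((U_\ell-U)\circ\gamma)'(t)}\le9\eps\). Thus \(\abs{D(U_\ell-U)}\le9\eps\) almost everywhere outside \(S_\ell\). Since the subsequence was arbitrary,
\[
 \limsup_\ell\nu\bigl(\{\abs{D(U_\ell-U)}>9\eps\}\bigr)\le\nu(\{G>\lambda\}),
\]
and we let \(\lambda\to\infty\).
\end{proof}

\section{Sequences of maps on a Riemannian manifold}

\subsection{Metric derivative and strong convergence}
Now \(Z=M\) is a Riemannian manifold of dimension \(m\ge1\), with unit sphere bundle \(SM\), and \(X\) is any metric space. Real Sobolev functions are then weakly differentiable, and \(\abs{Dh}\) is the norm of the weak gradient \cite[\S7.4]{HKST}. For \(u\in\W(M,X)\), choose a sequence \((y_i)\) whose closure contains the range of \(u\). The \emph{metric derivative} of \(u\) is the field of seminorms
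\[
 \md u(x)[e]=\sup_i\bigl\lvert D\bigl(d(u,y_i)\bigr)(x)[e]\bigr\rvert,\qquad e\in T_xM .
\]
This is the usual approximate metric derivative \cite{Kirchheim,LS,LW}. The speed of an absolutely continuous curve \(c\) in the closure of \((y_i)\) is \(\sup_i\abs{\frac{d}{dt}d(c(t),y_i)}\) almost everywhere \cite[proof of theorem 1.1.2]{AGS}. It follows that \(\abs{Du}=\sup_{\abs{e}=1}\md u[e]\). It also follows that, in a chart, the speed of \(u\) along almost every segment parallel to a given vector \(e\) is \(\md u[e]\). In particular \(\md u\) does not depend on \((y_i)\). Moreover, if \(f\colon X\to\R\) is \(1\)-Lipschitz and \(w\) is a difference of \(u\) and \(v\), then almost everywhere
\begin{equation}\label{mdfacts}
 \abs{D(f\circ u)[e]}\le\md u[e],\qquad\abs{\md u[e]-\md v[e]}\le\abs{Dw}\,\abs{e}\qquad\text{for all }e.
\end{equation}
For \(q\in[1,\infty)\) we set
\[
 \abs{Du}_q(x)=\Bigl(\fint_{S_xM}\md u(x)[e]^q\,de\Bigr)^{1/q}.
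\]
A seminorm dominates a linear form with the same supremum on the sphere. Hence \(c_m\abs{Du}\le\abs{Du}_q\le\abs{Du}\), where \(c_m=\fint_{\mathbb S^{m-1}}\abs{e_1}\,de\). For Riemannian targets, \(\sqrt m\,\abs{Du}_2\) is the modulus used in \cite{CVS}. For \(p>1\), \(\int\abs{Du}_p^p\) is the Korevaar--Schoen energy up to a constant factor \cite{LS,LW}.

\begin{thm}[Riemannian domains]\label{thmDomain}
Let \(p,q\in[1,\infty)\), and let \(u_\ell,u\in\W(M,X)\) satisfy \(d(u_\ell,u)\to0\) in \(L^p(M)\). The following statements are equivalent:
\begin{enumerate}[(i)]
\item \(\dW(u_\ell,u)\to0\);
\item \(\sup_{\abs{e}=1}\abs{\md u_\ell[e]-\md u[e]}\to0\) in \(L^p(M)\);
\item \(\abs{Du_\ell}_q\to\abs{Du}_q\) in \(L^p(M)\).
\end{enumerate}
If \(p>1\), they are also equivalent to
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item \(\int_M\abs{Du_\ell}_q^p\to\int_M\abs{Du}_q^p\).
\end{enumerate}
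\end{thm}

Together with theorem~\ref{thmMax}, this shows that only one topology is possible.

\begin{cor}[Uniqueness of the topology]
Let \(p>1\), and let \(\delta\) be a dominated invariant distance for maps on \(M\). If convergence for \(\delta\) implies convergence in \(L^p\) and convergence of the Korevaar--Schoen energies, then \(\delta\) and \(\dW\) have the same convergent sequences.
\end{cor}

The proof of theorem~\ref{thmDomain} uses three lemmas. We write \(s_\ell=\md u_\ell\) and \(s=\md u\). A \emph{coordinate ball} \(\Omega\) is a Euclidean ball that is relatively compact in a chart. On it we use Lebesgue measure and the Euclidean norm, and we write \(s(e)=s(\cdot,e)\).

\begin{lemme}[Weak limits and calibrations]\label{lemWeak}
Assume that \(u_\ell\to u\) in measure and that \((\abs{Du_\ell})\) is locally uniformly integrable.
\begin{enumerate}[(a)]
\item For every Lipschitz function \(f\), \(f\circ u_\ell\to f\circ u\) strongly and \(D(f\circ u_\ell)\rightharpoonup D(f\circ u)\) weakly in \(L^1_{\mathrm{loc}}\).
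\item Every weak limit \(\sigma\) of a subsequence of \((s_\ell)\) in \(L^1_{\mathrm{loc}}(SM)\) satisfies \(\sigma\ge s\).
\item For every coordinate ball \(\Omega\), \(e\in\R^m\) and \(\kappa>0\), there are finitely many \(1\)-Lipschitz functions \(f_i\) and a measurable partition \((E_i)\) of \(\Omega\) such that
\[
 \sum_i\int_{E_i}\bigl(s(e)-\partial_e(f_i\circ u)\bigr)\le\kappa .
\]
\end{enumerate}
\end{lemme}

\begin{proof}
On a coordinate ball, the functions \(f\circ u_\ell\) minus their averages are relatively compact in \(L^1\), by the Poincar\'e inequality and the Rellich theorem. Convergence in measure then gives convergence in \(L^1\), and the Dunford--Pettis theorem gives the weak convergence of the derivatives. For (b), pass to the limit in \(\pm D(d(u_\ell,y_i))[e]\le s_\ell(e)\) and take the supremum over \(i\). Part (c) follows from the definition of \(s\) by monotone convergence.
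\end{proof}

\subsection{Uniform metric differentiability}
The next lemma uses maximal functions as in the Lipschitz truncation method \cite{AF}. Its point is that the radius \(r\) does not depend on \(\ell\).

\begin{lemme}[Uniform differentiability]\label{lemUnif}
Let \(\Omega\) be a coordinate ball. Assume that \(u_\ell\to u\) in measure and that \(\sup_{\abs{e}=1}\abs{s_\ell(e)-s(e)}\to0\) in \(L^1(\Omega)\). For every \(\eps>0\) there are \(r>0\) and sets \(A_\ell\subseteq\Omega\) with \(\limsup_\ell\abs{\Omega\setminus A_\ell}\le\eps\) such that
\[
 \abs{d_{u_\ell}(x,y)-s(x,y-x)}\le\eps\abs{y-x}\qquad\text{for \(x,y\in A_\ell\) with \(\abs{y-x}\le r\)}.
\]
\end{lemme}

\begin{proof}
Let \(g_\ell=\sup_{\abs{e}=1}s_\ell(e)\) and \(g=\sup_{\abs{e}=1}s(e)\). We extend functions by \(0\) outside \(\Omega\) and denote the maximal operator by \(\mathcal M\). By its weak type estimate, there is \(\lambda\ge1\) with \(\abs{\{g>\lambda\}\cup\{\mathcal Mg_\ell>\lambda\}}\le\eps/3\) for every \(\ell\). For almost every \(x\) and every ball \(B_\rho(x)\subseteq\Omega\),
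\begin{equation}\label{poincare}
 \fint_{B_\rho(x)}d_{u_\ell}(x,z)\,dz\le C\rho\,\mathcal Mg_\ell(x).
\end{equation}
Indeed, this inequality is classical for real Sobolev functions. We apply it to \(d(u_\ell,y_i)\), for a sequence \((y_i)\) dense in the range of \(u_\ell\), and let \(y_i\) approach \(u_\ell(x)\). Here and below, \(C\) depends only on \(m\).

Let \(\eta\in(0,\frac12)\), and let \(\mathcal E\) be a finite \(\eta\)-net of \(\mathbb S^{m-1}\). For each \(e\in\mathcal E\), lemma~\ref{lemWeak}~(c) provides functions \(f_i^e\) and sets \(E_i^e\). Define
\[
 H_\ell=\sup_{\abs{e}=1}\abs{s_\ell(e)-s(e)}+\sum_{e\in\mathcal E}\sum_i\one_{E_i^e}\bigl(s_\ell(e)-\partial_e(f_i^e\circ u_\ell)\bigr).
\]
All the terms are nonnegative, and \(\limsup_\ell\int H_\ell\le\kappa\,\#\mathcal E\) by lemma~\ref{lemWeak}~(a). We take \(\kappa\) so small that \(\limsup_\ell\abs{\{\mathcal MH_\ell>\eta^{m+1}\}}\le\eps/3\). For \(x\in E_i^e\), set
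\[
 \omega_{x,e}(z)=\abs{s(z,e)-s(x,e)}+2s(x,e)\one_{\Omega\setminus E_i^e}(z).
\]
By the Lebesgue differentiation theorem, there are \(r>0\) and \(A\subseteq\Omega\) with \(\abs{\Omega\setminus A}\le\eps/3\) such that \(B_{3r}(x)\subseteq\Omega\) and \(\fint_{B_\rho(x)}\omega_{x,e}\le\eta^{m+1}\) for all \(x\in A\), \(e\in\mathcal E\) and \(\rho\le2r\). Let \(A_\ell\) be the set of points of \(A\) where \eqref{poincare} holds and
\[
 g\le\lambda,\qquad\mathcal Mg_\ell\le\lambda,\qquad\mathcal MH_\ell\le\eta^{m+1}.
\]

Let \(x,y\in A_\ell\) with \(t=\abs{y-x}\in(0,r]\). Choose \(e\in\mathcal E\) with \(\abs{y-x-te}\le\eta t\). Choose \(i\) with \(x\in E_i^e\), and put \(f=f_i^e\). Distinguishing whether or not \(z\in E_i^e\), we see that for almost every \(z\) both \(s_\ell(z,e)\) and \(\partial_e(f\circ u_\ell)(z)\) differ from \(s(x,e)\) by at most \(H_\ell(z)+\omega_{x,e}(z)\). For almost every \(z\in B_{\eta t}(x)\),
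\[
 \int_0^t\partial_e(f\circ u_\ell)(z+\tau e)\,d\tau\le d_{u_\ell}(z,z+te)\le\int_0^ts_\ell(z+\tau e,e)\,d\tau .
\]
Therefore
\[
 \fint_{B_{\eta t}(x)}\abs{d_{u_\ell}(z,z+te)-ts(x,e)}\,dz
 \le t\Bigl(\frac2\eta\Bigr)^m\fint_{B_{2t}(x)}(H_\ell+\omega_{x,e})\le C\eta t .
\]
Since \(B_{\eta t}(x+te)\subseteq B_{2\eta t}(y)\), inequality \eqref{poincare} gives
\[
 \fint_{B_{\eta t}(x)}\bigl(d_{u_\ell}(x,z)+d_{u_\ell}(y,z+te)\bigr)\,dz\le C\lambda\eta t .
\]
Finally, \(\abs{s(x,y-x)-ts(x,e)}\le\lambda\eta t\). Adding the three estimates bounds the quantity in the statement by \(C\lambda\eta t\). Since \(\lambda\) does not depend on \(\eta\), we can choose \(\eta\) with \(C\lambda\eta\le\eps\).
\end{proof}

\subsection{The endpoint \(q=1\)}
For \(q=1\), the mean over directions is not strictly convex. We use compensated compactness \cite{Tartar} instead. The argument is an approximate form of Hamel's condition for Finsler metrics whose geodesics are straight lines.

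\begin{lemme}[Compensated compactness]\label{lemEnd}
Assume that \(u_\ell\to u\) in measure, that \(\abs{Du_\ell},\abs{Du}\le G\in L^p(M)\), and that \(\abs{Du_\ell}_1\to\abs{Du}_1\) in \(L^p(M)\). Then \(s_\ell\to s\) in \(L^1_{\mathrm{loc}}(SM)\).
\end{lemme}

\begin{proof}
Every weak limit of \((s_\ell)\) is at least \(s\), by lemma~\ref{lemWeak}~(b), and has the same spherical means as \(s\). Hence \(s_\ell\rightharpoonup s\). The Lipschitz constant of \(s_\ell(x,\cdot)\) is at most \(G(x)\), so in coordinates \(s_\ell(e)\rightharpoonup s(e)\) for each fixed \(e\).

We work in a small normal coordinate ball \(\Omega\). There \(s_\ell(e),s(e)\le2G\abs{e}\), and the mean of a seminorm over \(S_xM\) is its mean over \(\mathbb S^{m-1}\) with a weight \(\omega(x,e)\) such that \(\abs{\omega-1}\le c_m/2\). Fix \(\Lambda>0\), and set
\[
 L=\Omega\cap\{2G\le\Lambda\},\qquad t_\ell(e)=\one_L\bigl(s_\ell(e)-s(e)\bigr).
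\]
It suffices to prove that \(t_\ell(e)\to0\) in \(L^2(\R^m)\) for every unit vector \(e\). Constants \(C\) may depend on \(\Lambda\) and \(\abs{L}\). We denote the unitary Fourier transform by a hat, and write \(\theta=\xi/\abs{\xi}\) for the frequency \(\xi\).

\emph{Step 1.} Given \((f_i,E_i)\) as in lemma~\ref{lemWeak}~(c), let
\[
 V_\ell=\sum_i\one_{L\cap E_i}\nabla(f_i\circ u_\ell),\qquad V=\sum_i\one_{L\cap E_i}\nabla(f_i\circ u).
\]
These fields are bounded by \(\Lambda\), and \(V_\ell\rightharpoonup V\). With \(P_\ell=\theta\cdot(\hat V_\ell-\hat V)\), we claim that
\begin{equation}\label{curlfree}
 \hat V_\ell-\hat V-\theta P_\ell\to0\quad\text{in }L^2 .
\end{equation}
Let \(Q\) be the Fourier multiplier with symbol \(I-\theta\otimes\theta\). It annihilates gradients, is of weak type \((1,1)\), and is bounded on \(L^4\) \cite[chapter II]{Stein}. Consider one term \(Y_\ell=\one_E\nabla\psi_\ell\) of \(V_\ell-V\), where \(E=L\cap E_i\) and \(\psi_\ell=f_i\circ u_\ell-f_i\circ u\). Since \(\psi_\ell\to0\) in \(L^1(\Omega)\), for every \(\chi\in C^1_c(\Omega)\) we have
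\[
 \limsup_\ell\norm{Y_\ell-\nabla(\chi\psi_\ell)}_{L^1}\le4\int_\Omega\abs{\one_E-\chi}\,G .
\]
The right-hand side can be made arbitrarily small, so \(QY_\ell\to0\) in weak \(L^1\). As \((QY_\ell)\) is bounded in \(L^4\), it tends to \(0\) in \(L^2\). This proves \eqref{curlfree}.

\emph{Step 2.} We claim that for all unit vectors \(e,e'\),
\begin{equation}\label{hamel}
 F_\ell:=\abs{\theta\cdot e'}\,\hat t_\ell(e)-\abs{\theta\cdot e}\,\hat t_\ell(e')\to0\quad\text{in }L^2 .
\end{equation}
Fix \(k\ge1\), and let \(e_j=e+\frac jk(e'-e)\) for \(0\le j\le k\). Let \(V_\ell^j,V^j,P_\ell^j\) be the objects of step~1 for the vector \(e_j\) and \(\kappa=k^{-3}\). The functions
\[
 R_\ell^j(\zeta)=\one_Ls_\ell(\zeta)-V_\ell^j\cdot\zeta,\qquad R^j(\zeta)=\one_Ls(\zeta)-V^j\cdot\zeta
\]
take values in \([0,2\Lambda\abs{\zeta}]\) and are \(2\Lambda\)-Lipschitz in \(\zeta\). They satisfy \(\int R_\ell^j(\zeta)\to\int R^j(\zeta)\) and \(\int R^j(e_j)\le\kappa\). Put \(b_j=\int R^j(e_{j+1})\). Since
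\[
 R^j(e_{j+1})=R^{j+1}(e_{j+1})+R^j(e_j)-R^{j+1}(e_j)+\tfrac1k(V^{j+1}-V^j)\cdot(e'-e),
\]
integrating and summing gives \(\sum_{j<k}b_j\le2k\kappa+4\Lambda\abs{L}/k\le C/k\). Next,
\[
 R_\ell^j(e_j)^2\le2\Lambda R_\ell^j(e_j),\qquad
 R_\ell^j(e_{j+1})^2\le2\Lambda R_\ell^j(e_j)+\tfrac{4\Lambda}kR_\ell^j(e_{j+1}),
\]
and the same holds for \(R^j\). Since \(t_\ell(\zeta)-(V_\ell^j-V^j)\cdot\zeta=R_\ell^j(\zeta)-R^j(\zeta)\), we obtain from \eqref{curlfree} and the Cauchy--Schwarz inequality
\begin{equation}\label{errors}
 \limsup_\ell\sum_{j<k}\ \sum_{\zeta\in\{e_j,e_{j+1}\}}\norm{\hat t_\ell(\zeta)-(\theta\cdot\zeta)P_\ell^j}_{L^2}
 \le C\sum_{j<k}\Bigl(\kappa+\frac{b_j}k\Bigr)^{1/2}\le\frac C{\sqrt k}.
\end{equation}
Let \(\tau>0\). On the cone \(\Gamma=\{\theta\cdot e\ge\tau,\ \theta\cdot e'\ge\tau\}\) we have \(\theta\cdot e_j\ge\tau\) for every \(j\). Dividing by \(\theta\cdot\zeta\) in \eqref{errors} and telescoping gives
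\[
 \limsup_\ell\Bigl\lVert\frac{\hat t_\ell(e)}{\theta\cdot e}-\frac{\hat t_\ell(e')}{\theta\cdot e'}\Bigr\rVert_{L^2(\Gamma)}\le\frac C{\tau\sqrt k}.
\]
Since \(k\) is arbitrary, \(F_\ell\to0\) in \(L^2(\Gamma)\). As \(t_\ell\) is even in \(e\), the same holds on the set where \(\abs{\theta\cdot e}\ge\tau\) and \(\abs{\theta\cdot e'}\ge\tau\). On \(\{\abs{\theta\cdot e}<\tau\}\), we use the term \(j=0\) of \eqref{errors} and the bound \(\norm{P_\ell^0}_{L^2}\le C\), and let \(k\to\infty\). This shows that the upper limit of the \(L^2\) norm of \(\hat t_\ell(e)\) on that set, and hence that of \(F_\ell\), is at most \(C\tau\). The set \(\{\abs{\theta\cdot e'}<\tau\}\) is symmetric. Letting \(\tau\to0\) proves \eqref{hamel}.

\emph{Step 3.} Let \(\alpha=\sup_{\abs{e}=1}\limsup_\ell\norm{t_\ell(e)}_{L^2}\), which is finite. Averaging \eqref{hamel} over \(e'\) gives
\[
 c_m\alpha\le\limsup_\ell\Bigl\lVert\fint t_\ell(e')\,de'\Bigr\rVert_{L^2}.
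\]
By assumption, \(\fint t_\ell(e')\,\omega(\cdot,e')\,de'=\one_L(\abs{Du_\ell}_1-\abs{Du}_1)\) tends to \(0\) in \(L^2\). The right-hand side is therefore at most \(c_m\alpha/2\), and so \(\alpha=0\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmDomain}]
By \eqref{mdfacts}, (i) implies (ii). Clearly (ii) implies (iii) and (iii) implies (iv). In the next two implications we may pass to subsequences. We write \(a_\ell=\abs{Du_\ell}_q\) and \(a=\abs{Du}_q\).

Assume (iv) with \(p>1\). We may suppose that \(s_\ell\rightharpoonup\sigma\) in \(L^p(SM)\) and \(a_\ell\rightharpoonup b\) in \(L^p(M)\). On \(\{a>0\}\), let \(\zeta=(s/a)^{q-1}\), with \(\zeta=1\) if \(q=1\). This function is bounded, and H\"older's inequality gives \(a_\ell\ge\fint s_\ell\zeta\). By lemma~\ref{lemWeak}~(b), \(b\ge\fint\sigma\zeta\ge\fint s\zeta=a\). Since \(\norm{b}_{L^p}\le\lim\norm{a_\ell}_{L^p}=\norm{a}_{L^p}\), we have \(b=a\). The uniform convexity of \(L^p\) yields (iii).

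Assume (iii). We may suppose that \(a_\ell\to a\) almost everywhere and that \(\abs{Du_\ell},\abs{Du}\le G\) for a positive \(G\in L^p(M)\). If \(q>1\), consider \(L^q(SM)\) for the finite measure \(G^p\,d\mu\,de\). In this space the norms of \(s_\ell/G\) converge to that of \(s/G\), and every weak limit is at least \(s/G\). Hence \(s_\ell/G\to s/G\) strongly. If \(q=1\), we use lemma~\ref{lemEnd}. In both cases \(s_\ell\to s\) in \(L^1_{\mathrm{loc}}(SM)\). Since \(s_\ell-s\) is \(2G\)-Lipschitz in \(e\), the supremum in (ii) tends to \(0\) in measure. Dominated convergence gives (ii).

Assume (ii), so that \(\abs{Du_\ell}\to\abs{Du}\) in \(L^p\). Given \(\eps>0\), choose a compact set \(K\) with \(\nu(M\setminus K)\le\eps/2\). Cutting off a multiple of an embedding of \(M\) gives \(\Theta\in C^1_c(M,\R^n)\) with \(d_M\le d_\Theta\) on \(K\times K\). Fix \(\tau>0\) with \(\tau\norm{\,\abs{D\Theta}\,}_{L^p}\le\eps\). We cover \(K\) by finitely many coordinate balls. In each of them we apply lemma~\ref{lemUnif} to \((u_\ell)\) and to the constant sequence \(u\), and we subtract the two estimates. Using a Lebesgue number of the cover, we obtain \(r>0\) and sets \(A_\ell\subseteq K\) with \(\limsup_\ell\nu(K\setminus A_\ell)\le\eps/2\) such that
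\[
 \abs{d_{u_\ell}-d_u}(x,y)\le\tau\,d_M(x,y)\qquad\text{for \(x,y\in A_\ell\) with \(d_M(x,y)\le r\)}.
\]
We remove from \(A_\ell\) the set \(\{d(u_\ell,u)>\tau r/2\}\), whose \(\nu\)-measure tends to \(0\). The inequality then holds also when \(d_M(x,y)>r\). Proposition~\ref{propCriterion} with \(w_\ell=\tau\Theta\) gives (i).
\end{proof}

\section{Comparison with other distances}

Convent and Van Schaftingen showed that several of their distances have the same topology without being uniformly equivalent \cite[\S4.3]{CVS}. For invariant distances this is unavoidable.

\begin{propo}[No uniform equivalence]
Let \(Z=(0,1)\). No invariant distance is uniformly equivalent to \(\norm{\cdot}_{1,p}\) on \(\W(Z,\R)\).
\end{propo}

\begin{proof}
For \(h>0\), let \(u\colon(0,1)\to[0,h]\) be Lipschitz with \(\abs{u'}=1\) almost everywhere. Let \(T\) be the tree made of three half-lines \(j_1,j_2,j_3\colon[0,\infty)\to T\) glued at the origin. Set \(u_i=j_i\circ u\) and \(\bar u_i=j_i\circ(h-u)\). For \(i\ne k\), the half-lines \(j_i\) and \(j_k\) form an isometric copy of \(\R\), in which \((u_i,\bar u_k)\) is the pair \((u,u-h)\). For an invariant distance \(\delta\), the chain \(u_1,\bar u_2,u_3,\bar u_1\) thus gives
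\[
 \delta(u,h-u)=\delta(u_1,\bar u_1)\le3\,\delta(u,u-h).
\]
But \(\norm{u-(u-h)}_{1,p}=h\) is arbitrarily small, while \(\norm{u-(h-u)}_{1,p}\ge2\).
\end{proof}

Next, theorem~\ref{thmTarget} does not extend to normed targets, and distances of the type used in \cite{CVS} cannot replace \(\dW\) in theorem~\ref{thmDomain}.

\begin{propo}[No distance on the tangent bundle]
Let \(X=\R^2\) with the maximum norm. There are maps \(u_\ell,u\in\W((0,1),X)\) with \(\dW(u_\ell,u)\to0\) such that \(\int_0^1d_{TX}((u_\ell,u_\ell'),(u,u'))^p\) stays away from \(0\) for every continuous distance \(d_{TX}\) on \(X\times X\).
\end{propo}

\begin{proof}
Take \(u(t)=(t,0)\) and \(u_\ell(t)=(t,\operatorname{dist}(t,\mathbb Z/\ell))\). All these curves have unit speed, so \(\dW(u_\ell,u)\to0\) by theorem~\ref{thmDomain}. The pairs \(((u_\ell,u_\ell'),(u,u'))\) lie in a compact set disjoint from the diagonal.
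\end{proof}

Finally, on a general domain the speeds along curves do not determine convergence.

\begin{propo}[Heisenberg domains]
Let \(Z\) be a nonempty bounded open subset of the Heisenberg group \(\mathbb H\), with its Carnot--Carath\'eodory distance and Haar measure. There are Lipschitz maps \(u_\ell,u\) into a Banach space such that \(u_\ell\to u\) uniformly, all these maps have the same speed along every curve, and \(\inf_\ell\dW(u_\ell,u)>0\).
\end{propo}

\begin{proof}
Let \(\iota\colon\mathbb H\to\ell^\infty\) be an isometric embedding. Set \(\iota_\ell(x)=\int\iota(zx)\rho_\ell(z)\,dz\), where \((\rho_\ell)\) is a smooth approximate identity. The maps \(\iota_\ell\) are smooth, are \(1\)-Lipschitz by left invariance, and converge to \(\iota\) uniformly on \(Z\). The horizontal projection \(\pi\colon\mathbb H\to\R^2\) preserves the speed of curves. Hence \(u=(\pi,\iota)\) and \(u_\ell=(\pi,\iota_\ell)\), with values in \(\R^2\oplus_\infty\ell^\infty\), have unit speed along every curve.

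Let \(c_t\) be the central element reached from the identity by the horizontal lift of a square of side \(t\). There is \(c>0\) such that \(d_u(x,xc_t)=ct\), whereas \(d_{u_\ell}(x,xc_t)\le C_\ell t^2\). Fix a nonempty open set \(Z'\Subset Z\), and let \(w\) be a difference of \(u_\ell\) and \(u\). For small \(t\), we integrate \(\abs{Dw}\) along the lifted squares that start in \(Z'\). Since right translations preserve \(\mu\),
\[
 (ct-C_\ell t^2)\,\mu(Z')\le\int_{Z'}d_w(x,xc_t)\,d\mu(x)\le4t\int_Z\abs{Dw}\,d\mu .
\]
Letting \(t\to0\) gives \(\int_Z\abs{Dw}\,d\mu\ge c\,\mu(Z')/4\), a bound independent of \(\ell\) and \(w\).
\end{proof}

\end{document}
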